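\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage{amsmath}

\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\dom}{\mathrm{dom}\,}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Luk}{\Lambda}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\conf}[2]{\langle #1,#2\rangle}
\newcommand{\secref}[1]{Sect.~\ref{#1}}

\begin{document}

\title{Reachability up to Equivalence in Pushdown Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two basic questions about a deterministic pushdown automaton are decidable: whether it can reach a given configuration, and whether two configurations accept the same language. Their combination asks whether it can reach a configuration that accepts a given deterministic context-free language. This is the reachability problem of the minimal automaton. For first-order recursion schemes, it asks whether one algebraic tree is a subtree of another.

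In this paper, we show that the combined problem is undecidable. There is a fixed deterministic context-free language whose minimal automaton has a $\Sigma^0_1$-complete reachability problem, even for a fixed target state. We also prove that silent moves are the cause. In a real-time pushdown automaton, deterministic or not, the configurations that are bisimilar to a given pushdown process form an effectively regular set. Consequently, reachability up to equivalence is decidable for real-time automata, even if the target is described with silent moves.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Pushdown automata model programs with recursive procedures. Their reachable configurations form an effectively regular set~\cite{Buchi64}, so one can decide whether a program reaches a given control state and call stack. Their behaviors can also be compared: S\'enizergues proved that language equivalence is decidable for deterministic pushdown automata (DPDAs)~\cite{Sen01}, and that bisimilarity is decidable for pushdown automata whose silent moves are deterministic and popping~\cite{Sen05}.

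A specification often describes the target of a reachability query by its behavior. For instance, one may ask whether a program can return to a configuration that behaves like the initial one. For languages, this is the \emph{residual problem}: given DPDAs for $L$ and $K$, is there a word $w$ such that $K$ equals $w^{-1}L=\{z \mid wz\in L\}$? The residuals $w^{-1}L$ are the states of the minimal, usually infinite, automaton of $L$. For algebraic trees, the trees generated by first-order recursion schemes~\cite{Courcelle83}, the corresponding question is the \emph{subtree problem}.

The known results do not answer this question. Equivalence checking tests one word $w$ at a time and gives only a semi-decision procedure. Reachability analysis needs a regular description of the target configurations, which is available for finite-state targets~\cite{KM10}. Moreover, one cannot minimize first, because the quotient of a pushdown graph need not be a pushdown graph~\cite{BCS96}. To our knowledge, decidability for infinite-state targets has not been settled before, with or without silent moves.

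\paragraph{Approach.}
We read a stack from top to bottom and record, for each control state, the behavior that the remaining stack must provide. We call this tuple of behaviors a \emph{demand}. With silent moves, one entry of a demand can wait while arbitrarily many stack symbols spell out another. Two waiting entries can then store the counters of a Minsky machine. Without silent moves, every entry advances at every symbol, and we prove that only finitely many demands occur. These demands are the states of a finite automaton for the equivalence class of the target.

\paragraph{Contributions and outline.}
Our results are the following:
\begin{itemize}
\item The residual problem is $\Sigma^0_1$-complete, even for a fixed target $K$ (\secref{sec:problem}).
\item In a real-time automaton, every target gives rise to finitely many demands up to bisimilarity (\secref{sec:ideas} and \secref{sec:finite}).
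\item Bisimilarity classes in real-time automata are effectively regular. Hence, reachability up to bisimilarity is decidable for these automata, and so is the residual problem if the DPDA for $L$ is real-time (\secref{sec:automation}).
\item The subtree problem for algebraic trees is $\Sigma^0_1$-complete (\secref{sec:automation}).
\end{itemize}

\section{The Problem}\label{sec:problem}

In this section, we fix our automaton model (\secref{sec:pda}) and show that a single equivalence class can encode all computations of a two-counter machine (\secref{sec:counters} and \secref{sec:undec}).

\subsection{Pushdown Automata}\label{sec:pda}

A \emph{pushdown automaton} has finite sets $Q$ of states, $\Gamma$ of stack symbols, and $\Sigma$ of letters. We write configurations as $p\sigma$, with the top of the stack on the left. Each \emph{head} $pX\in Q\times\Gamma$ is of one of two kinds. A \emph{silent} head has exactly one rule $pX\step{\epsilon}q$, which pops $X$. A \emph{reading} head has finitely many rules $pX\step{a}q\gamma$, with $a\in\Sigma$ and $\gamma\in\Gamma^*$. Some reading heads are \emph{accepting}, and $L(p\sigma)$ is the set of words that lead from $p\sigma$ to a configuration with an accepting head.

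The automaton is a DPDA if each reading head has at most one rule per letter. It is \emph{real-time} if it has no silent heads. Restricting silent moves to pops is the standard normal form, into which every DPDA can be transformed effectively~\cite{Valiant73}.

\subsection{Equivalence Can Check Counters}\label{sec:counters}

Let $\Luk$ be the \L{}ukasiewicz language, generated by $S\to aSS\mid b$. Its powers are pairwise distinct, since the shortest word of $\Luk^n$ is $b^n$. For $n\ge1$, they satisfy
\begin{equation}\label{eq:luk}
\Luk^{n}=a\Luk^{n+1}\cup b\Luk^{n-1}.
\end{equation}
We represent the counter value $n$ by the language $\Luk^{n+1}$.

\begin{figure}[t]
\[
\begin{array}{lll}
sS\step{a}sSS & sS\step{b}s & s\#\text{ is accepting}\\
jI_j\step{a}j & jI_j\step{b}s & \\
jD_j\step{a}s & jD_j\step{b}j & jY\step{\epsilon}j\ \text{ for } Y\in\{S,\#,I_{3-j},D_{3-j}\}\\
1H\step{a}sSS & 1H\step{b}s & \\
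2H\step{a}sSS\# \quad & 2H\step{b}s\#\quad &
\end{array}
\]
\caption{A DPDA with states $1$, $2$, and $s$, where $j$ ranges over $\{1,2\}$. The head $s\#$ and all heads that are not listed are reading heads without rules. Only $s\#$ is accepting.}
\label{fig:dpda}
\end{figure}

Consider the DPDA in Fig.~\ref{fig:dpda}. For every stack $\tau$, we have $L(sS^k\#\tau)=\Luk^k$. State $j$ skips $S^k\#$ silently, so
\begin{equation}\label{eq:blocks}
L(jI_jS^k\#\tau)=aL(j\tau)\cup b\Luk^k,
\qquad
L(jD_jS^k\#\tau)=a\Luk^k\cup bL(j\tau).
\end{equation}
State $3-j$ skips both blocks entirely. Each block thus unfolds Eq.~\eqref{eq:luk} once: it spells out one branch and leaves the other to the rest of the stack.

We assign a regular set of stack words to each counter operation:
\[
C(\mathsf{inc}_j)=I_jS^*\#,\qquad
C(\mathsf{dec}_j)=D_jS^3S^*\#,\qquad
C(\mathsf{zero}_j)=\{I_j\#D_jS^3\#\}.
\]
As usual, $\mathsf{dec}_j$ is enabled if counter $j$ is positive, and $\mathsf{zero}_j$ is enabled if it is zero. A stack $\tau$ \emph{holds} $\vec n=(n_1,n_2)\in\mathbb N^2$ if $L(j\tau)=\Luk^{n_j+1}$ for $j=1,2$. A stack holds at most one pair. By the rules for $H$, the stack $HS^n\#$ holds $(n,0)$.

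\begin{lemma}\label{lem:blocks}\textbf{Blocks simulate operations.}
Let $o$ be a counter operation.
\begin{enumerate}
\item If $\rho\in C(o)$ and $\rho\tau$ holds $\vec n$, then $o$ is enabled at $\vec n$ and $\tau$ holds $o(\vec n)$.
\item If $o$ is enabled at $\vec n$ and $\tau$ holds $o(\vec n)$, then $\rho\tau$ holds $\vec n$ for some $\rho\in C(o)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $o$ act on counter $j$. Then $\rho$ does not affect the language of state $3-j$. Comparing Eq.~\eqref{eq:luk} with Eq.~\eqref{eq:blocks} gives
\begin{align*}
L(jI_jS^k\#\tau)=\Luk^{n_j+1} &\iff k=n_j \text{ and } L(j\tau)=\Luk^{n_j+2},\\
L(jD_jS^k\#\tau)=\Luk^{n_j+1} &\iff k=n_j+2 \text{ and } L(j\tau)=\Luk^{n_j}.
\end{align*}
The first line proves both claims for $\mathsf{inc}_j$. The second proves them for $\mathsf{dec}_j$, because $k\ge3$ amounts to $n_j\ge1$. The block for $\mathsf{zero}_j$ is an increment with $k=0$, which is possible exactly if $n_j=0$, followed by a decrement from $1$ to $0$.
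\end{proof}

\subsection{Undecidability}\label{sec:undec}

Let $K=\mathtt{l}\Luk\cup\mathtt{r}\Luk$, where $\mathtt l$ and $\mathtt r$ are fresh letters. In the next theorem, the stack symbols also serve as input letters.

\begin{theorem}\label{thm:undec}\textbf{Undecidability of the residual problem.}
There is a deterministic context-free language $L$ for which the set
\[
\{\,n\in\mathbb N \mid \exists w.\ (S^nHw)^{-1}L=K\,\}
\]
is $\Sigma^0_1$-complete. The residual problem is $\Sigma^0_1$-complete, even for the fixed target $K$.
\end{theorem}

\begin{proof}
There is a two-counter machine that halts from the counter values $(n,0)$ for a $\Sigma^0_1$-complete set $A$ of numbers $n$~\cite{Minsky67}. We let it clear both counters before halting. We then reverse all edges of its control graph, exchanging increments and decrements. The result is a nondeterministic machine with locations $\ell_0$ and $\ell_1$ such that $n\in A$ iff $(\ell_0,0,0)$ can reach $(\ell_1,n,0)$.

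Let $R$ be the union of the sets $C(o_1)\cdots C(o_h)$ over all sequences $o_1,\dots,o_h$ that label a path from $\ell_0$ to $\ell_1$ in the control graph. This set is regular. By Lemma~\ref{lem:blocks} and induction on $h$,
\begin{equation}\label{eq:sim}
n\in A \iff \rho HS^n\# \text{ holds } (0,0) \text{ for some } \rho\in R.
\end{equation}

We extend the DPDA with a loading phase, which has no accepting heads. It starts with the stack $\#$, pushes each letter that it reads, and runs a deterministic finite automaton for $S^*HR^{\mathrm{rev}}$ in its control. If this automaton accepts, the DPDA may read a fresh letter $\$$. It then reads $\mathtt l$ and enters state $1$, or reads $\mathtt r$ and enters state $2$. These last two steps leave the stack unchanged. Let $L$ be the accepted language.

If $v$ does not contain $\$$, then every word in $v^{-1}L$ does. If $v$ contains $\$$ before its last position, then $v^{-1}L\subseteq\{a,b\}^*$. In both cases, $v^{-1}L\neq K$. In the remaining case, $v^{-1}L$ is empty unless $v=S^nH\rho^{\mathrm{rev}}\$$ with $\rho\in R$, and then
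\[
v^{-1}L=\mathtt l\,L(1\rho HS^n\#)\ \cup\ \mathtt r\,L(2\rho HS^n\#).
\]
This language is $K$ iff $\rho HS^n\#$ holds $(0,0)$. By Eq.~\eqref{eq:sim}, the set in the theorem is $A$.

A DPDA for $(S^nH)^{-1}L$ is computable from $n$, so the residual problem is $\Sigma^0_1$-hard. It belongs to $\Sigma^0_1$ because equivalence of DPDAs is decidable~\cite{Sen01}.
\end{proof}

Since $A$ is non-empty, $K$ is a state of the minimal automaton of $L$. Hence, it is undecidable which states of this fixed automaton can reach this fixed state.

\section{Regular Equivalence Classes: Key Ideas}\label{sec:ideas}

The construction above uses silent moves to let a counter skip the word $S^k$ that spells out its value. In this section, we explain informally why no real-time automaton can do the same.

\paragraph{Demands.}
Suppose that $pX_1\cdots X_n$ is bisimilar to a target $T$. Each state in which the automaton can pop $X_1$ must then show, on the stack $X_2\cdots X_n$, a behavior that $T$ reaches within boundedly many steps. Continuing downward gives a sequence of demands. Their entries are represented by configurations that are reachable from $T$, but these configurations may grow without bound. We must show that they represent finitely many behaviors.

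\paragraph{An entry that does not pop satisfies an equation.}
Follow one entry along a long stretch of the sequence. If its representative keeps popping, it stays small. Otherwise, it stays above a fixed lower part. The behaviors of that part were reachable in few steps at the beginning of the stretch. In real time, few steps cross few stack symbols, so these behaviors can be expressed in terms of the demand at the \emph{end} of the stretch. The entry is therefore described by a small guarded equation over its own demand. We call such an entry \emph{dependent}. Guarded equations have unique solutions, so the other entries determine the dependent ones.

\paragraph{Solved equations do not accumulate.}
Solving the equations puts a bounded cyclic term on top of the other entries. Doing so repeatedly could still produce larger and larger terms. To rule this out, we use a hierarchy of size bounds, one for each possible number of independent entries. An entry that remains independent under the next, much larger, bound must already have left the previously added terms.

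\section{Finiteness of Demands}\label{sec:finite}

We now make this argument precise. We work with first-order grammars, as in Jan\v{c}ar's treatment of pushdown equivalence~\cite{Jancar21}, because their terms can express the solutions of equations.

\subsection{Terms and Bisimilarity}

A \emph{first-order grammar} has finitely many ranked nonterminals and finitely many rules $A(x_1,\dots,x_n)\step{a}P$, where $P$ is a finite term over $x_1,\dots,x_n$. A \emph{term} is a finite or infinite tree over nonterminals and variables with finitely many distinct subterms. Their number is its \emph{size}. Each rule induces the steps $A(x_1,\dots,x_n)\theta\step{a}P\theta$, for all substitutions $\theta$. Rules apply only at the root, and variables have no steps. Thus, a path from $E\theta$ is the instance of a path from $E$ until the latter reaches a variable.

A \emph{bisimulation} is a relation on closed terms such that, for each related pair, every step of either term is matched by a step of the other with the same letter and a related result. We write $\sim$ for the largest bisimulation.

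We fix a grammar that has a nullary nonterminal $\nil$, and three positive constants:
\begin{itemize}
\item $\alpha$ bounds the arities.
\item $d$ bounds the sizes of the right-hand sides, so a step creates at most $d$ new subterms.
\item If $A(x_1,\dots,x_n)$ can reach $x_i$, then it can do so in at most $M$ steps.
\end{itemize}
The pairs $(A,i)$ in the last item, and hence $M$, are computable by the usual least fixed point iteration. The following facts are standard.

\begin{lemma}\label{lem:basic}\textbf{Basic properties of terms.}
\begin{enumerate}
\item If $\theta$ and $\theta'$ are closed substitutions and $\theta(x)\sim\theta'(x)$ for every variable $x$ that $E$ can reach, then $E\theta\sim E\theta'$.
\item If $E$ has at most $n$ non-variable subterms and can reach $x$, then it can reach $x$ in at most $nM$ steps.
\item Let $J$ be finite and let $(E_q)_{q\in J}$ be non-variable terms over $(x_q)_{q\in J}$. There is a closed substitution $\mu$ with $\mu(x_q)=E_q\mu$ for all $q$. If a closed substitution $\theta$ satisfies $\theta(x_q)\sim E_q\theta$ for all $q$, then $\theta(x_q)\sim\mu(x_q)$ for all $q$.
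\end{enumerate}
\end{lemma}

\begin{proof}
(1) The hypothesis on $E$ is preserved by steps. Hence, the pairs $(E\theta,E\theta')$ for all such $E$, together with $\sim$, form a bisimulation.

(2) Call the edge from $A(E_1,\dots,E_h)$ to $E_i$ \emph{open} if $A(x_1,\dots,x_h)$ can reach $x_i$. A path from $A(E_1,\dots,E_h)$ to a variable must first reach some $E_i$ whose edge is open. By induction on the length of the path, open edges connect $E$ to $x$. A shortest such connection repeats no subterm, so it has at most $n$ edges. Each edge can be crossed in at most $M$ steps.

(3) We obtain $\mu$ by redirecting every edge that points to $x_q$ to the root of $E_q$. Consider the pairs $(G,F\mu)$ with $G\sim F\theta$, where $F$ is a term over $(x_q)_{q\in J}$. If $F=x_q$, we may replace $F$ by $E_q$ without changing the pair. If $F$ is not a variable, the steps of $F\theta$ and $F\mu$ are the instances of the steps of $F$. Hence, these pairs form a bisimulation.
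\end{proof}

\subsection{Demands}

Let $Q=\{1,\dots,m\}$, and assume that the grammar has an $m$-ary nonterminal $[pX]$ for each $p\in Q$ and $X\in\Gamma$. It may have further nonterminals, and its rules are arbitrary. We define
\[
\conf{p}{\epsilon}=x_p,\qquad
\conf{p}{X\sigma}=[pX](\conf{1}{\sigma},\dots,\conf{m}{\sigma}).
\]
These terms represent the configurations of a real-time automaton. What we use about them is that every variable of $\conf{p}{\sigma}$ has depth $|\sigma|$.

\begin{definition}\label{def:demand}\textbf{Demands.}
A \emph{demand} $t$ is a partial map from $Q$ to closed terms. It has one \emph{entry} $t(q)$ for each $q\in\dom t$. We write $E[t]$ for the result of substituting $t(q)$ for $x_q$ if $q\in\dom t$, and $\nil$ for $x_q$ otherwise. We write $t\Rightarrow_X t'$ if
\begin{enumerate}
\item $\dom t'$ is the set of all $q$ such that $\conf{p}{X}$ can reach $x_q$ for some $p\in\dom t$, and
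\item $t(p)\sim\conf{p}{X}[t']$ for all $p\in\dom t$.
\end{enumerate}
A \emph{chain} is a sequence $t_0\Rightarrow_{X_1}t_1\Rightarrow_{X_2}\cdots$ of demands.
\end{definition}

By Lemma~\ref{lem:basic}(1) and induction on $k-j$, every chain satisfies
\begin{equation}\label{eq:unfold}
t_j(p)\sim\conf{p}{X_{j+1}\cdots X_k}[t_k]
\qquad\text{for } j\le k \text{ and } p\in\dom t_j.
\end{equation}

\begin{definition}\textbf{Close and dependent entries.}
A \emph{base} is a set $\B$ of closed terms that is closed under subterms. An entry $t(q)$ is
\begin{itemize}
\item \emph{$b$-close} to $\B$ if it is bisimilar to a term with at most $b$ subterms outside $\B$;
\item \emph{$b$-dependent} if $t(q)\sim E[t]$ for a non-variable term $E$ over $x_1,\dots,x_m$ of size at most $b$, and \emph{$b$-independent} otherwise.
\end{itemize}
\end{definition}

\subsection{Entries Are Close or Dependent}

Let $c=2M^2d$. For $b\ge1$, we define
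\[
w(b)=bM+1,\qquad
e(b)=m(w(b)+1)+w(b)d,\qquad
f(b)=b+w(b)Md+b\alpha e(b).
\]
The important point in the next lemma is that $c$ does not depend on $b$.

\begin{lemma}\label{lem:window}\textbf{Close or dependent.}
Consider a chain, a base $\B$, a number $b\ge1$, and indices $i<k$. Assume that
\begin{enumerate}
\item[(a)] $k-i=w(b)$ and all entries of $t_i$ are $b$-close to $\B$, or
\item[(b)] $k-i\le w(b)$ and all entries of $t_i$ are $0$-close to $\B$.
\end{enumerate}
Then each entry of $t_k$ is $c$-close to $\B$ or $f(b)$-dependent.
\end{lemma}

\begin{proof}
Fix $q_k\in\dom t_k$. Going backward, choose $q_j\in\dom t_j$ for $i\le j<k$ such that $\conf{q_j}{X_{j+1}}$ reaches $x_{q_{j+1}}$. It does so in at least one and at most $M$ steps. Let $G_i\sim t_i(q_i)$ witness the closeness assumption. By matching these steps, we obtain a path
\[
\pi:\quad G_i\to^{+}G_{i+1}\to^{+}\cdots\to^{+}G_k
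\]
with $G_j\sim t_j(q_j)$ and at most $M$ steps from $G_j$ to $G_{j+1}$.

\smallskip\noindent\emph{Claim.}
Suppose that $E\theta$ occurs on $\pi$, $\ell$ steps after $G_j$, where $E$ has $n$ non-variable subterms and $1\le n\le b$. Suppose that the rest of $\pi$ is the instance of a path $E\to^*E'$, and that $\ell+nM<k-j$. Then $t_k(q_k)$ is $f(b)$-dependent.

\smallskip
To prove the claim, let $y$ be a variable that $E$ can reach. By Lemma~\ref{lem:basic}(2), $G_j$ reaches $\theta(y)$ in fewer than $k-j$ steps. By Eq.~\eqref{eq:unfold}, this path is matched by a path from $\conf{q_j}{X_{j+1}\cdots X_k}[t_k]$. The variables of $\conf{q_j}{X_{j+1}\cdots X_k}$ have depth $k-j$, and a step lowers the least depth of a variable by at most one. The matching path therefore reaches no variable. Hence, $\theta(y)\sim F_y[t_k]$ for a non-variable term $F_y$ of size at most $e(b)$.

For the other variables $y$ of $E$, let $F_y=\nil$. Let $F$ be the result of substituting each $F_y$ for $y$ in $E'$. Every variable that $E'$ can reach is reachable from $E$, so Lemma~\ref{lem:basic}(1) gives $G_k=E'\theta\sim F[t_k]$. The term $E'$ has at most $b+w(b)Md$ non-variable subterms and at most $b\alpha$ variables. Thus, $F$ has size at most $f(b)$. It is not a variable, which proves the claim.

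\smallskip
Assume first that $\pi$ contains no member of $\B$. Then (a) holds. Write $G_i=E\theta$ by replacing each maximal occurrence of a term $U\in\B$ with a variable $y_U$. The term $E$ has at least one and at most $b$ non-variable subterms. Since $\pi$ avoids $\B$, it is the instance of a path from $E$. The claim applies with $j=i$ and $\ell=0$, because $bM<w(b)$.

Otherwise, consider the last position of $\pi$ that carries a member $G$ of $\B$. If it is the end of $\pi$, the entry is $0$-close. If not, it lies $\ell<M$ steps after some $G_j$ with $j<k$. Write $G=A(y_1,\dots,y_h)\theta$. All terms $\theta(y_1),\dots,\theta(y_h)$ belong to $\B$, so the rest of $\pi$ is the instance of a path from $A(y_1,\dots,y_h)$. If $k-j\ge2M$, the claim applies with $n=1$. If $k-j<2M$, fewer than $2M^2$ steps lead from $G$ to $G_k$. Then $G_k$ has at most $c$ subterms outside $\B$.
\end{proof}

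\begin{lemma}\label{lem:solve}\textbf{Solving for dependent entries.}
If each entry of $t$ is $c$-close to $\B$ or $b$-dependent, then there is a base $\B'\supseteq\B$ with $|\B'\setminus\B|\le m(c+b)$ to which all entries of $t$ are $0$-close.
\end{lemma}

\begin{proof}
Let $J$ be the set of states whose entries are $b$-dependent, with witnesses $E_q$. For $q\in\dom t\setminus J$, let $G_q\sim t(q)$ have at most $c$ subterms outside $\B$. For $q\notin\dom t$, let $G_q=\nil$. Substitute $G_q$ for $x_q$, for all $q\notin J$, in the witnesses.

By Lemma~\ref{lem:basic}(1), the entries $(t(q))_{q\in J}$ solve the resulting equations up to $\sim$. By Lemma~\ref{lem:basic}(3), they are bisimilar to the terms $\mu(x_q)$ constructed there. Each subterm of these terms is a subterm of some $G_q$, or the instance of one of the at most $mb$ non-variable subterms of the witnesses. We obtain $\B'$ by adding all subterms of the terms $G_q$ and $\mu(x_q)$ to $\B$.
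\end{proof}

\subsection{A Bound for Entire Chains}

We define two sequences of constants by downward recursion. Let $\beta_m=1$ and $\gamma_m=0$. For $r=m,\dots,0$, let
\[
\gamma_{r-1}=\gamma_r+m(c+\beta_r),\qquad
\beta_{r-1}=\max(\beta_r,f(\gamma_{r-1})).
\]
The constant $\gamma=\gamma_{-1}$ depends only on the grammar and on $m$.

\begin{theorem}\label{thm:finite}\textbf{Demands stay close.}
If all entries of $t_0$ are $0$-close to a base $\B$, then all entries of every demand in a chain from $t_0$ are $\gamma$-close to $\B$.
\end{theorem}

\begin{proof}
We prove the following statement for $r=m,m-1,\dots,-1$, for all chains, bases, and indices $i\le k$.

\begin{quote}
$P(r)$: If all entries of $t_i$ are $0$-close to $\B$, and each $t_j$ with $i<j\le k$ has more than $r$ entries that are $\beta_r$-independent, then all entries of $t_k$ are $\gamma_r$-close to $\B$.
\end{quote}

The theorem is $P(-1)$. The statement $P(m)$ holds because its hypothesis forces $k=i$.

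Let $r\ge0$, and assume $P(r)$ and the hypothesis of $P(r-1)$. Call an index $j\in[i,k]$ \emph{marked} if $j=i$, or if $t_j$ has at most $r$ entries that are $\beta_r$-independent. We show by induction on $j\in[i,k]$:
\begin{enumerate}
\item If $j$ is marked, then all entries of $t_j$ are $0$-close to a base $\B_j\supseteq\B$ with $|\B_j\setminus\B|\le m(c+\beta_r)$.
\item All entries of $t_j$ are $\gamma_{r-1}$-close to $\B$.
\end{enumerate}

For (1), take $\B_i=\B$, and let $j>i$ be marked. At least $r$ entries of $t_j$ are $\beta_{r-1}$-independent. Each of them is $\beta_r$-independent, since $\beta_r\le\beta_{r-1}$. At most $r$ entries are $\beta_r$-independent. Hence, the two sets of entries coincide.

Let $b=\gamma_{r-1}$, and apply Lemma~\ref{lem:window} to the indices $\max(i,j-w(b))$ and $j$. If $j-w(b)\ge i$, its assumption (a) holds by the induction hypothesis (2). Otherwise, its assumption (b) holds. Since $f(b)\le\beta_{r-1}$, every $\beta_{r-1}$-independent entry of $t_j$ is $c$-close to $\B$. Therefore, each entry of $t_j$ is $c$-close or $\beta_r$-dependent, and Lemma~\ref{lem:solve} yields $\B_j$.

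For (2), let $j'\le j$ be the last marked index. The statement $P(r)$ applies to the indices $j'\le j$ and the base $\B_{j'}$. All entries of $t_j$ are thus $\gamma_r$-close to $\B_{j'}$, and hence $\gamma_{r-1}$-close to $\B$.

Taking $j=k$ in (2) proves $P(r-1)$.
\end{proof}

\section{Automation for Reachability up to Equivalence}\label{sec:automation}

Theorem~\ref{thm:finite} bounds the number of demands. To turn it into an algorithm, we use two published results. First, bisimilarity of finite closed terms of a first-order grammar is decidable~\cite{Sen05,Jancar21}. Second, for a configuration and a state $q$ of a pushdown automaton, the stacks $\sigma$ such that $q\sigma$ is reachable form an effectively regular set~\cite{Buchi64}.

We write $[\![p\sigma]\!]$ for the term $\conf{p}{\sigma}$ with $\nil$ substituted for all variables.

\begin{theorem}\label{thm:regular}\textbf{Equivalence classes are regular.}
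For every grammar as in \secref{sec:finite}, state $p$, and finite closed term $T$, the set $\{\sigma\in\Gamma^*\mid[\![p\sigma]\!]\sim T\}$ is effectively regular. For a fixed grammar, it is accepted by a nondeterministic finite automaton of size polynomial in the size of $T$.
\end{theorem}

\begin{proof}
A stack $\sigma$ \emph{meets} a demand $t$ if $[\![q\sigma]\!]\sim t(q)$ for all $q\in\dom t$. Then $X\sigma$ meets $t$ iff $\sigma$ meets some $t'$ with $t\Rightarrow_Xt'$. Both directions follow from Lemma~\ref{lem:basic}(1). For the forward direction, take $t'(q)=[\![q\sigma]\!]$ on the domain prescribed by Def.~\ref{def:demand}.

Identify demands that have the same domain and bisimilar entries. Consider the automaton whose states are the demands reachable from $t_0=\{p\mapsto T\}$ and whose transitions are given by $\Rightarrow$. Its initial state is $t_0$, and a state is accepting if the empty stack meets it. This automaton accepts the set in the theorem.

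Let $\B$ be the set of subterms of $T$. By Theorem~\ref{thm:finite}, each entry of each state is bisimilar to a term with at most $\gamma$ subterms outside $\B$. Such a term is described by its root and at most $\gamma$ nodes, each with a nonterminal and at most $\alpha$ pointers to these nodes or to members of $\B$. The number of these descriptions is finite, and polynomial in $|\B|$ for a fixed grammar. The same therefore holds for the number of states.

It remains to compute the automaton. If $t\Rightarrow_Xt'$, then each entry of $t'$ is bisimilar to a term that some entry of $t$ reaches in at most $M$ steps. This leaves finitely many candidates for $t'$, all with finite entries. We use the bisimilarity algorithm to test these candidates, to recognize states that we have already found, and to test acceptance. The exploration terminates because there are finitely many states.
\end{proof}

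\paragraph{From automata to grammars.}
A real-time automaton becomes a grammar by turning each rule $pX\step{a}q\tau$ into $\conf{p}{X}\step{a}\conf{q}{\tau}$. If $\nil$ has no rules, then $p\sigma$ is bisimilar to $[\![p\sigma]\!]$. An automaton with silent moves is translated in the same way, except that $\conf{p}{X\sigma}$ is defined as $\conf{q}{\sigma}$ if $pX\step{\epsilon}q$. These terms lack the depth property used in Lemma~\ref{lem:window}, but they can serve as the target $T$.

\begin{corollary}\label{cor:decidable}\textbf{Decidability in real time.}
The following problems are decidable.
\begin{enumerate}
\item Given a configuration of a real-time pushdown automaton and a finite closed term $T$ of a first-order grammar, is some reachable configuration bisimilar to $T$?
\item Given a real-time DPDA for $L$ and an arbitrary DPDA for $K$, is $K$ a residual of $L$?
\end{enumerate}
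\end{corollary}

\begin{proof}
(1) Take the disjoint union of the two grammars. For each state, intersect the regular set from Theorem~\ref{thm:regular} with the regular set of reachable stacks, and test for emptiness.

(2) Add a bottom symbol and a rejecting sink to the automaton for $L$, so that every word has a run. The residuals of $L$ are then the languages of its reachable configurations. Translate both automata into one grammar, with a shared nonterminal $\nil$. Let every missing letter lead to $\nil$, and add $\nil\step{a}\nil$ for all $a\in\Sigma$. For each accepting head, add a step to $\nil$ with a fresh letter $\mathtt{ok}$.

The grammar is deterministic, so bisimilarity coincides with equality of traces. The term of a configuration with language $U$ has the traces $\Sigma^*\cup U\,\mathtt{ok}\,\Sigma^*$. Hence, two such terms are bisimilar iff their languages are equal, and we conclude as in (1).
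\end{proof}

The same translation carries the negative result over to trees.

\begin{corollary}\textbf{The subtree problem.}
Given first-order recursion schemes for two algebraic trees, it is $\Sigma^0_1$-complete to decide whether the first tree is a subtree of the second.
\end{corollary}

\begin{proof}
The tree of a language $U\subseteq\Sigma^*$ has a node for each word, labeled by whether that word belongs to $U$. Its subtree at $w$ is the tree of $w^{-1}U$. For a DPDA, this tree is generated by a scheme with one equation per reading head: $\conf{p}{X}$ produces the acceptance label of $pX$, and its child for the letter $a$ is the right-hand side of the translated $a$-rule, or $\nil$ if there is none. The nonterminal $\nil$ generates the tree of the empty language. Hardness now follows from Theorem~\ref{thm:undec}.

For membership in $\Sigma^0_1$, enumerate the positions of the second tree and test the subtrees for equality with the first. This test reduces to DPDA equivalence~\cite{Courcelle83} and is therefore decidable~\cite{Sen01}.
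\end{proof}

\section{Related Work}\label{sec:related}

The closest work concerns the equivalence of two \emph{given} configurations. S\'enizergues~\cite{Sen01,Sen05} established decidability, and Stirling~\cite{Stirling01} and Jan\v{c}ar~\cite{Jancar21} gave simpler proofs. Besides the decidability theorems, we use two ideas from this line of work. Replacing the subterms of a term that does not pop by terms reachable on the other side is known as balancing. Eliminating an unknown through the unique solution of an equation is the second idea, which we use in Jan\v{c}ar's formulation with regular terms. What we add is the induction in Theorem~\ref{thm:finite}, which controls all stacks in an equivalence class at once.

Comparisons with finite-state behaviors are well understood. Stearns~\cite{Stearns67} showed that regularity of DPDA languages is decidable, Ku\v{c}era and Mayr~\cite{KM10} studied equivalence between pushdown and finite-state processes, and G\"oller and Parys~\cite{GP26} determined the complexity of weak bisimulation finiteness under deterministic silent moves. A finite-state target gives finitely many demands for trivial reasons, with or without silent moves. Our results show that silent moves become decisive for infinite-state targets.

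Burkart, Caucal, and Steffen~\cite{BCS96} showed that pushdown processes are not closed under the bisimulation quotient. Theorem~\ref{thm:undec} shows that, with silent moves, even reachability in the quotient of a deterministic process can be undecidable. Corollary~\ref{cor:decidable} shows that it remains decidable in real time.

It is folklore that Post's correspondence problem reduces to asking whether $(wa)^{-1}L=(wb)^{-1}L\neq\emptyset$ for some $w$. There, both languages vary with $w$, whereas our target is fixed. Xiao and Sun~\cite{XS26} recently proved that equality of the trees generated by higher-order recursion schemes is undecidable. The subtree problem is undecidable already at order one, where equality is decidable.

\section{Conclusion}\label{sec:conclusion}

Reachability and equivalence are both decidable for DPDAs, but reachability up to equivalence is not. Silent moves allow a single equivalence class to encode the computations of a two-counter machine. Without them, every class is effectively regular, even for nondeterministic automata under bisimilarity. Our bound on the number of demands is large, and we leave the exact complexity of the real-time case open.

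\end{document}
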